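\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{A}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Minimax Estimation of Optimal-Policy Functionals\\ in Nonparametric IV Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the minimax rates for two policy functionals of the structural function $h_0$ in a mildly ill-posed nonparametric instrumental variables (NPIV) model: the welfare $\int\max(h_0,0)$ of the optimal treatment rule, and the share $\int\ind\{h_0>0\}$ that it treats. The zero set of $h_0$ is assumed regular. The result covers every H\"older smoothness $p>1$, dimension $d\ge2$ and degree of ill-posedness $a\ge0$. Besides the parametric rate there are three regimes. Two come from a linear and a quadratic functional on the decision boundary. The third arises because the boundary cannot be located precisely, and its exponent has a numerator quadratic in $p$. The rates are new even in nonparametric regression, where the threshold for root-$n$ estimation of optimal welfare is $p=\max\{(d+1)/4,\sqrt{d/2}\}$. A multiscale split-sample estimator attains the rates, up to logarithms in the third regime and at the transitions. The operator may be unknown. When $p\le d/2$ we use additional observations of regressors and instruments, without outcomes. A data-driven version adapts to $p$ and $a$ up to logarithms.
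\end{abstract}

\section{Introduction}

Instrumental variables recover a structural relationship from observational data, but the relationship is seldom the final object of interest. It is an input to a decision. A policy maker wants to know how many people should be treated and how much would be gained by treating exactly those people. These questions are central to the literature on treatment choice \citep{Manski,KT}.

Let $\{(Y_i,X_i,W_i)\}_{i=1}^n$ be independent observations from the NPIV model
\begin{equation}\label{model}
Y=h_0(X)+U,\qquad \E[U|W]=0,
\end{equation}
with $d$-dimensional $X$. The function $h_0$ solves $\E[Y|W]=Th_0$, where $Th=\E[h(X)|W]$ is an unknown smoothing operator \citep{NP,BCK}. If $h_0(x)$ is the net benefit of treating a unit of type $x$, the optimal rule treats the set $\{h_0>0\}$. This paper studies its \emph{share} and its \emph{welfare},
\begin{equation}\label{func}
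f_0(h_0)=\int\ind\{h_0(x)>0\}\,dx,\qquad f_1(h_0)=\int\max\{h_0(x),0\}\,dx .
\end{equation}
Regression is the case $W=X$. It includes a randomized trial with known assignment probabilities, where $Y$ is the inverse-probability-weighted outcome and $h_0$ is the conditional average treatment effect.

\citet{BC} study minimax and adaptive estimation of the quadratic functional $\int h_0^2$ in model \eqref{model}, for which \citet{CC} gave the lower bound. They name nonlinear policy functionals as the goal of further work. The functionals \eqref{func} are outside the classical theory of smooth functionals \citep{BR,BM,KP}, because their integrands are singular at the decision boundary $\{h_0=0\}$. With no condition on that boundary, integrals such as $\int|h_0|$ can be estimated only logarithmically faster than $h_0$ itself \citep{LNS}. The usual remedy, which we adopt, is to assume that $\nabla h_0$ does not vanish on the boundary.

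Under such conditions \citet{LV} and \citet{CCG} obtain root-$n$ inference on welfare in treatment effect models. A first-order correction leaves a remainder of the order of the squared estimation error, and in regression this is negligible only if the smoothness $p$ of $h_0$ exceeds $d/2$. The closest work is \citet{CG}. They show that the share cannot be estimated faster than $n^{-p/(2p+1)}$ in regression, and they extend this lower bound to NPIV models. In regression they attain it, under further smoothness conditions, by plug-in, split-sample and leave-one-out estimators. \citet{Qiao} obtains the same rate for surface integrals on density level sets when $p\ge d+1$. These results leave open how much smoothness is necessary, what the rate is with less, and what is attainable with endogeneity.

We answer these questions. Let $T$ smooth by $a\ge0$ derivatives, let $p>1$, $d\ge2$ and $r\in\{0,1\}$, and define
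\begin{equation}\label{exponents}
\beta_1=\frac{p+r}{2p+2a+1},\qquad
\beta_2=\frac{2(2p+r-1)}{4p+4a+d+1},\qquad
\beta_3=\frac{p(p+r)}{2p+2a+d}.
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that the minimax rate for $f_r(h_0)$ is
\[
n^{-\beta},\qquad \beta=\min\{1/2,\ \beta_1,\ \beta_2,\ \beta_3\}.
\]
The rate is exact up to constants when the minimum is unique and is not $\beta_3$. In the remaining cases it is exact up to powers of $\log n$. For $p>d/2$, the range considered by \citet{BC}, the estimator uses only the $n$ observations. For smaller $p$ it also uses observations of $(X,W)$ without outcomes, or knowledge of their law. The lower bound holds even if that law is known.

The exponent $\beta_1$ belongs to the linearized problem, and for $r=0$ it is the bound of \citet{CG}. The exponent $\beta_2$ belongs to a quadratic functional on the boundary. The exponent $\beta_3$ has a different source. The data locate the boundary only to within $\delta_n=n^{-p/(2p+2a+d)}$. The slope of $h_0$ can oscillate at this very scale, and then the functional has only $p+r$ derivatives as a function of the position of the boundary. The resulting error $\delta_n^{p+r}$ cannot be removed by bias corrections of any order. In particular, the bound of \citet{CG} is not attainable at low smoothness. Corollary \ref{cor} gives the threshold for attaining it, and the threshold for root-$n$ estimation of welfare.

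Our estimator expands the functional around a pilot and evaluates each term at independent estimates of $h_0$, as in \citet{Nem}. It retains only certain combinations of resolution levels, a device used for higher-order influence functions by \citet{RLTV}. Our correction for the estimated operator is related to the correction for an estimated Gram matrix in \citet{MNR}. The lower bounds use sign mixtures \citep{IS} and moment matching \citep{LNS,CL}. What is new is the analysis of the singular multilinear forms on the boundary, the proof that orders three and higher never determine the rate, and the two-scale construction behind $\beta_3$.

Section \ref{sec:minimax} presents the estimator and the matching bounds. Section \ref{sec:adapt} treats unknown $p$ and $a$. Section \ref{sec:end} concludes. The proofs are in Appendices \ref{app:minimax}--\ref{app:lemmas}.

\section{Minimax Optimal Policy Functional Estimation}\label{sec:minimax}

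We fix notation in Subsection \ref{sub:prelim}, construct the estimator in Subsection \ref{sub:est}, and state the upper and lower bounds in Subsection \ref{sub:rate}.

\subsection{Preliminaries and Notation}\label{sub:prelim}

To avoid edge effects, $X$ takes values in the torus $\TT^d=[-1/2,1/2)^d$. The symbols $\ip\cdot\cdot$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to Lebesgue measure, and $\|\cdot\|$ is the Euclidean or operator norm. If $u$ has Fourier coefficients $u_k$, put $\|u\|_{(t)}^2=\sum_k(1+|k|^2)^t|u_k|^2$. We say that $u$ has \emph{degree} at most $\lambda$ if $u_k=0$ for $|k|>\lambda$. Bernstein's inequality then gives $\|\partial^\alpha u\|_q\le C\lambda^{|\alpha|}\|u\|_q$ for $q\in\{2,\infty\}$. Let $\Psi_\lambda$ be the space of functions of degree at most $2\lambda$. Constants $c,C$ may change from line to line and do not depend on $n$ or $h_0$. We write $D=2p+2a+d$.

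The structural function belongs to
\[
\mathcal H(p,L)=\big\{h:\ \|h\|_{C^p}\le L,\ \ |h(x)|+|\nabla h(x)|\ge1/L\ \text{for all }x\big\},\qquad p>1,
\]
where $\|\cdot\|_{C^p}$ is the H\"older norm. Let $P_\lambda$ multiply the $k$th Fourier coefficient by $\chi(|k|/\lambda)$, where $\chi$ is smooth, equals one on $[0,1]$ and vanishes on $[2,\infty)$. For $h\in\mathcal H(p,L)$ we have the standard bound
\begin{equation}\label{approx}
\|h-P_\lambda h\|_\infty+\lambda^{-1}\|\nabla(h-P_\lambda h)\|_\infty\le C\lambda^{-p}.
\end{equation}

Write $f_r(h)=\int\phi_r(h)$, with $\phi_0(t)=\ind\{t>0\}$ and $\phi_1(t)=\max(t,0)$. Suppose that $g$ is smooth and that $\nabla g\ne0$ on $\{g=0\}$. Then $\phi_1'(g)=\ind\{g>0\}$. For $k=m-r-1\ge0$, the distribution $\phi_r^{(m)}(g)$ is the surface integral
\begin{equation}\label{dist}
\ip{\phi_r^{(m)}(g)}{G}=(-1)^k\int_{\{g=0\}}\frac{\mathcal L_g^kG}{|\nabla g|}\,d\sigma,\qquad
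\mathcal L_gG=\dv\Big(G\frac{\nabla g}{|\nabla g|^2}\Big),
\end{equation}
where $\sigma$ is surface measure. For smooth $u$, and as long as zero is a regular value of $g+\tau u$,
\begin{equation}\label{deriv}
\frac{d^m}{d\tau^m}f_r(g+\tau u)=\ip{\phi_r^{(m)}(g+\tau u)}{u^m}.
\end{equation}
To see this, mollify $\phi_r$, differentiate, integrate by parts $k$ times, and pass to the limit by the coarea formula.

\subsection{A Multiscale, Split-sample Estimator}\label{sub:est}

Let $N\ge n$ be the total number of observations of $(X,W)$, including the $n$ complete ones. Choose powers of two $J_0,J_1,J$ within a factor of two of the following bounds:
\[
J_0\ge n^{1/D},\qquad J_1\le\min\{n^{1/(2p+2a+1)},\,n^{p/D}\},\qquad J\ge n^{1/(2p+2a)}.
\]
For large $n$ we have $J_0\le J_1\le J/2$. Fix an integer $M\ge p+r$ and put $R=\lceil16\log n\rceil$. Let $b^J(W)$ be a vector of instruments, and define $Su=\E[b^J(W)u(X)]$.

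Half of the complete observations form an \emph{outcome pool}. All other pairs $(X,W)$ form an \emph{operator pool}. Half of the operator pool gives a sample analog $\widehat S_0$ of $S$ on $\Psi_J$. Let $\widehat A$ be its least squares inverse. Cut the outcome pool, and the rest of the operator pool, into halves. Divide the first halves equally among $R$ \emph{pilot copies} and the second halves equally among $M$ \emph{main copies}.

\emph{Step 1: debiased sieve NPIV estimates.} Each copy computes the sample mean $\widehat y$ of $b^J(W)Y$ over its outcomes. It splits its operator data into $I$ equal blocks, which give sample analogs $\widehat S_1,\dots,\widehat S_I$. The fixed integer $I$ is specified after Assumption \ref{A:N}. Starting from $\widetilde h_0=0$, it computes
\begin{equation}\label{iter}
\widetilde h_j=\widetilde h_{j-1}+\widehat A\big(\widehat y-\widehat S_j\widetilde h_{j-1}\big),\qquad j=1,\dots,I,
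\end{equation}
and returns $\widetilde h=\widetilde h_I$.

\emph{Step 2: a pilot.} Take a regular grid with at most $CJ_0^d$ points on which every $v\in\Psi_{J_0}$ has maximum modulus at least $\|v\|_\infty/2$. Such a grid exists by Bernstein's inequality. At each grid point compute the median of $P_{J_0}\widetilde h$ over the pilot copies. Let $\widehat h\in\Psi_{J_0}$ minimize the largest deviation from these medians.

\emph{Step 3: a truncated expansion.} Let $\mathcal D=\{J_0,2J_0,\dots,J_1\}$. For the main copies $\widetilde h^{(1)},\dots,\widetilde h^{(M)}$ put
\[
\widetilde u^{(i)}_{J_0}=P_{J_0}\widetilde h^{(i)}-\widehat h,\qquad
\widetilde u^{(i)}_\lambda=(P_\lambda-P_{\lambda/2})\widetilde h^{(i)}\quad(\lambda>J_0).
\]
The estimator is
\begin{equation}\label{est}
\widehat f=f_r(\widehat h)+\sum_{m=1}^M\frac1{m!}\sum_{(\lambda_1,\dots,\lambda_m)\in\mathcal I_m}
\Big\langle\phi_r^{(m)}(\widehat h),\ \prod_{i=1}^m\widetilde u^{(i)}_{\lambda_i}\Big\rangle,
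\end{equation}
where
\[
\mathcal I_m=\Big\{(\lambda_1,\dots,\lambda_m)\in\mathcal D^m:\ \prod_{i=1}^m\frac{\lambda_i^D}{n}\le\max_i\lambda_i^{d-1}\Big\}.
\]
If zero is not a regular value of $\widehat h$, set $\widehat f=f_r(\widehat h)$. A term is retained exactly when our bound on its estimation error is at most our bound on its size.

\subsection{Rate of Convergence}\label{sub:rate}

\begin{A}\label{A:h}
(i) $h_0\in\mathcal H(p,L)$; (ii) $\E[Y^2|W]\le L$.
\end{A}

\begin{A}\label{A:link}
(i) $X$ has a density bounded by $L$; (ii) for some $a\ge0$ and all square integrable $u$, $L^{-1}\|u\|_{(-a)}\le\|Tu\|_{L^2(W)}\le L\|u\|_{(-a)}$.
\end{A}

\begin{A}\label{A:inst}
For every power of two $J$: (i) $b^J$ has at most $LJ^d$ entries, $\|b^J(W)\|^2\le LJ^d$, and $\|\E[b^J(W)b^J(W)']\|\le L$; (ii) $\|Su\|\ge L^{-1}\|Tu\|_{L^2(W)}$ for all $u\in\Psi_J$.
\end{A}

\begin{A}\label{A:N}
$N\ge n^\kappa$ for some $\kappa\ge1$ with $\kappa>(2a+d)/(2a+2p)$.
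\end{A}

In \eqref{iter} we take $I\ge1/\eta$, where $2\eta=\kappa-(2a+d)/(2a+2p)$.

\medskip
\textit{Discussion of Assumptions:} Assumption \ref{A:h} requires only two moments of the outcome. Assumption \ref{A:link}(ii) is the link condition of \citet{CR} in the mildly ill-posed case. It does not require $T$ to be diagonal or local, and we impose no sup-norm stability condition. For orthonormal instruments, Assumption \ref{A:inst}(ii) follows from Assumption 3(i) of \citet{BC}. Assumptions \ref{A:link} and \ref{A:inst} hold in regression with a design density bounded above and below. They also hold if $W$ is uniform and $X=W+V$, where $V$ is independent of $W$ and has Fourier coefficients of modulus comparable to $(1+|k|)^{-a}$. Assumption \ref{A:N} holds with $N=n$ when $p>d/2$. It is also no restriction when the law of $(X,W)$ is known, since further pairs can then be simulated.

\medskip
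Call $(p,a,d,r)$ \emph{interior} if exactly one of $1/2,\beta_1,\beta_2,\beta_3$ equals $\beta$, and that one is not $\beta_3$.

\begin{theorem}\label{thm:upper}
Let $r\in\{0,1\}$, $d\ge2$ and $p>1$. Uniformly over the laws that satisfy Assumptions \ref{A:h}--\ref{A:N},
\[
\widehat f-f_r(h_0)=O_p\big(n^{-\beta}(\log n)^{4M+2}\big).
\]
In the interior case, $\widehat f-f_r(h_0)=O_p(n^{-\beta})$ uniformly.
\end{theorem}

The lower bound holds separately for every operator.

\begin{theorem}\label{thm:lower}
Let $r\in\{0,1\}$, $d\ge2$ and $p>1$, and let $L$ exceed a constant that depends only on $(p,d)$. Fix any law of $(X,W)$ that satisfies Assumption \ref{A:link}. There is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\check f}\ \sup\ \PP\big(|\check f-f_r(h_0)|\ge c\rho_n\big)\ge\frac14,
\]
where
\[
\rho_n=\max\Big\{n^{-1/2},\ n^{-\beta_1},\ n^{-\beta_2},\ n^{-\beta_3}(\log n)^{-2(p+r)-d+1}\Big\}.
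\]
The supremum is over the laws with the given marginal that satisfy \eqref{model} and Assumption \ref{A:h}. The infimum is over all estimators, including those that use the law of $(X,W)$.
\end{theorem}

Comparing the exponents in \eqref{exponents} gives the two thresholds.

\begin{corollary}\label{cor}
Let the conditions of both theorems hold.
\begin{enumerate}
\item Welfare. Put $p^*=\max\{a+(d+1)/4,\ \sqrt{a+d/2}\}$. The rate $n^{-1/2}$ is attained if $a<1/2$ and $p>p^*$. No estimator attains it if $a>1/2$ or $p<p^*$.
\item Share. The rate $n^{-p/(2p+2a+1)}$ is attained if
\[
(p-1)(2p+2a+1)>(d-1)\max\{1,\,p/2\}.
\]
No estimator attains it if the opposite strict inequality holds.
\end{enumerate}
\end{corollary}

In regression the welfare threshold is $\sqrt{d/2}$ for $d=3,4,5$ and $(d+1)/4$ for $d\ge6$. For $d=2$ every $p>1$ suffices. Thus for $d\ge3$, and with enough information on the design, root-$n$ estimation is possible below the smoothness $d/2$ that a first-order correction needs.

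All three regimes occur. Put $\Delta=(p-1)(2p+2a+1)/(d-1)$. For welfare, the smallest exponent in \eqref{exponents} is $\beta_3$ if $\Delta<(3-p)/2$, it is $\beta_2$ if $(3-p)/2<\Delta<(p+1)/2$, and it is $\beta_1$ if $\Delta>(p+1)/2$. When $d=2$ and $a>1/2$, the rate passes through all three as $p$ increases from one. In that case the operator is unknown and no additional observations are used.

\section{Rate Adaptive Estimation}\label{sec:adapt}

Suppose now that we know only that $(p,a)\in[\underline p,\overline p]\times[0,\overline a]$, with $\underline p>1$. We write $\beta(p,a)$ for the exponent. As in \citet{BC}, we learn the ill-posedness from a smallest singular value and choose the smoothness by the principle of \citet{Lepski}.

Set aside half of the complete observations. Let $J_*$ be a power of two of order $n^{1/(4\overline a+2d)}$. Let $\widehat s$ be the smallest singular value of the sample analog of $S$ on $(\Psi_{J_*},\|\cdot\|_2)$, computed from this half with the instruments $b^{J_*}$. Let $\widehat a$ be the point of $[0,\overline a]$ closest to $-\log\widehat s/\log J_*$.

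Put $M=\lceil\overline p\rceil+r$ and consider the grid $p_j=\underline p+j/\log n\le\overline p$, $j\ge0$. From the remaining data compute the estimator $\widehat f_j$ in \eqref{est} with the values $(p_j,\widehat a)$. Let $\mathcal C_j$ be the closed interval with center $\widehat f_j$ and radius $n^{-\beta(p_j,\widehat a)}(\log n)^{4M+3}$. Let $\widehat\jmath$ be the largest $j$ for which $\bigcap_{i\le j}\mathcal C_i$ is not empty, and let $\widehat f_{\rm ad}$ be the midpoint of $\bigcap_{i\le\widehat\jmath}\mathcal C_i$.

\begin{theorem}\label{thm:adapt}
Let Assumption \ref{A:N} hold with the same $\kappa$ for all $(p,a)\in[\underline p,\overline p]\times[0,\overline a]$, and choose $I$ for the smallest resulting $\eta$. Uniformly over these $(p,a)$ and over the laws that satisfy Assumptions \ref{A:h}--\ref{A:inst},
\[
\PP\Big(|\widehat f_{\rm ad}-f_r(h_0)|>Cn^{-\beta(p,a)}(\log n)^{4M+3}\Big)\to0 .
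\]
\end{theorem}

One estimator therefore attains the minimax exponent in every regime. It does not use $L$, and if $\underline p>d/2$ it needs no additional observations. We have not tried to optimize the logarithmic factor.

\section{Conclusion and Extensions}\label{sec:end}

We have determined the minimax exponents for the welfare and the share of the optimal treatment rule. The linear and quadratic terms that govern smooth functionals do not describe these problems fully. Uncertainty about the position of the decision boundary produces a third rate, and no further rate appears.

Several questions remain open. We do not know the exact logarithmic factor in the third regime or at the transitions. When $p\le d/2$ and only the $n$ complete observations are available, Theorem \ref{thm:lower} still applies, but estimating the operator may carry an additional cost that we have not determined. We have treated only mild ill-posedness and a known, uniform target population. Finally, we have not derived a limit distribution, which would be needed for efficient inference above the thresholds in Corollary \ref{cor}.

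\appendix
\section{Proofs of Results in Section \ref{sec:minimax}}\label{app:minimax}

We write $\ell=\log n$, $\phi=\phi_r$ and $f=f_r$, and take $n$ large throughout.

\begin{proof}[\textsc{Proof of Theorem \ref{thm:upper}}]
Condition on $\widehat S_0$ and $\widehat h$, and work on the event of Lemma \ref{lem:first}. The main copies are then independent. Put
\[
u_{J_0}=P_{J_0}h_0-\widehat h,\qquad u_\lambda=(P_\lambda-P_{\lambda/2})h_0\ \ (\lambda>J_0),\qquad u=\sum_{\lambda\in\mathcal D}u_\lambda=P_{J_1}h_0-\widehat h .
\]
Then $\|u_\lambda\|_\infty\le C\ell_\lambda\lambda^{-p}$, where $\ell_{J_0}=\ell$ and $\ell_\lambda=1$ for $\lambda>J_0$. Since $p>1$, the functions $g_\tau=\widehat h+\tau u$, $0\le\tau\le1$, converge to $h_0$ in $C^1$ uniformly in $\tau$. Hence Lemma \ref{lem:bdry} applies to each of them. By part (b) of that lemma,
\begin{equation}\label{trunc}
|f(h_0)-f(\widehat h+u)|\le CJ_1^{-p-r}\le Cn^{-\min(\beta_1,\beta_3)}.
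\end{equation}
We expand $f(\widehat h+u)$ to order $M$ by \eqref{deriv} and compare the result with \eqref{est}.

\emph{Step 1: the Taylor remainder.} Define
\[
w(j)=\max\{J_0^{j},\ J_0^pJ_1^{j-p}\},\qquad j\ge0 .
\]
The function $\log w$ is convex and vanishes at zero, so $w(j)w(j')\le w(j+j')$. Bernstein's inequality and summation over dyadic frequencies give, for $|\alpha|=j$,
\[
\|\partial^\alpha u\|_\infty\le C\ell^2J_0^{-p}w(j),\qquad
\|\partial^\alpha\nabla g_\tau\|_\infty\le C\ell^2\max\{1,J_0^{j+1-p},J_1^{j+1-p}\}\le C\ell^2w(j).
\]
The second bound uses $g_\tau=P_{J_1}h_0-(1-\tau)u$ and $J_1\le J_0^p$.

By induction on $k$, $\mathcal L_g^kG$ is a finite sum of terms
\begin{equation}\label{structure}
c(\nabla g)\,\partial^\alpha G\prod_q\partial^{\gamma_q}\partial_{i_q}g,\qquad |\gamma_q|\ge1,\qquad|\alpha|+\sum_q|\gamma_q|=k,
\end{equation}
where each function $c$ is smooth away from the origin. Take $G=u^{M+1}$ and $k=M-r\ge p$. By \eqref{dist} and Lemma \ref{lem:bdry}(a), the remainder is at most
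\begin{equation}\label{rem}
C\ell^{4M+2}J_0^{-p(M+1)}w(M-r)=C\ell^{4M+2}J_1^{-p-r}\,(J_1J_0^{-p})^M .
\end{equation}
This is at most $C\ell^{4M+2}n^{-\beta}$. In the interior case it is $o(n^{-\beta})$. Indeed, if $\beta_1<\beta_3$ then $J_1J_0^{-p}$ is bounded by a negative power of $n$. If $\beta_3\le\beta_1$ then $J_1^{-p-r}\le Cn^{-\beta_3}$ and $\beta<\beta_3$.

\emph{Step 2: the linear term.} Since $J_1^{2p+2a+1}\le n$, we have $\mathcal I_1=\mathcal D$. The error in the linear term is therefore $\ip{P_{J_1}\phi'(\widehat h)}{\widetilde h^{(1)}-h_0}$. By Lemma \ref{lem:first}, its second moment is at most $Cn^{-1}\|P_{J_1}\phi'(\widehat h)\|_{(a)}^2$.

For $r=0$, Lemma \ref{lem:bdry}(c) with $G=1$ bounds this by $CJ_1^{2a+1}/n\le CJ_1^{-2p}$. For $r=1$, Lemma \ref{lem:bdry}(d) bounds it by $Cn^{-1}(1+\sum_\lambda\lambda^{2a-1})$, where the sum is over powers of two up to $2J_1$. This is $O(n^{-1})$ for $a<1/2$, $O(\ell/n)$ for $a=1/2$, and $O(J_1^{-2p-2})$ for $a>1/2$. In every case the root mean squared error is $O(\sqrt\ell\,n^{-\beta})$. It is $O(n^{-\beta})$ in the interior case, because $r=1$ and $a=1/2$ give $\beta_1=1/2$, and then $\beta<1/2$.

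\emph{Step 3: a term of order $m\ge2$.} Fix $(\lambda_1,\dots,\lambda_m)\in\mathcal D^m$, relabeled so that $\lambda_1\le\dots\le\lambda_m=\Lambda$. Put
\[
B=\Lambda^{m-r-1}\prod_{i=1}^m\lambda_i^{-p},\qquad \Gamma=\Lambda^{1-d}\prod_{i=1}^m\frac{\lambda_i^D}n .
\]
The tuple is retained if and only if $\Gamma\le1$. If it is omitted, Lemma \ref{lem:bdry}(c) with $v=1$ shows that the error is
\[
\Big|\Big\langle\phi^{(m)}(\widehat h),\prod_iu_{\lambda_i}\Big\rangle\Big|\le C\ell_{\lambda_1}^mB .
\]

Suppose that it is retained. The errors $e_i=\widetilde u^{(i)}_{\lambda_i}-u_{\lambda_i}\in\Psi_{\lambda_i}$ are independent. By Lemma \ref{lem:first} they satisfy $\E\ip v{e_i}^2\le C\lambda_i^{2a}\|v\|_2^2/n$ for all $v$. The estimation error is the sum, over nonempty $\mathcal S\subset\{1,\dots,m\}$, of
\[
Z_{\mathcal S}=\Big\langle\phi^{(m)}(\widehat h),\ G\prod_{i\in\mathcal S}e_i\Big\rangle,\qquad G=\prod_{i\notin\mathcal S}u_{\lambda_i}.
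\]
By independence, the second moment matrix of $\bigotimes_{i\in\mathcal S}e_i$ is the tensor product of the individual second moment matrices. Its norm is therefore at most $C\prod_{i\in\mathcal S}(\lambda_i^{2a}/n)$. Let $\xi_k$ be the $k$th Fourier coefficient of the distribution $G\,\phi^{(m)}(\widehat h)$, and let $j=\max\mathcal S$. The squared Hilbert--Schmidt norm of the multilinear form that defines $Z_{\mathcal S}$ is
\[
\sum_{|k_i|\le2\lambda_i,\ i\in\mathcal S}\big|\xi_{\sum_ik_i}\big|^2
\le C\prod_{i\in\mathcal S\setminus\{j\}}\lambda_i^d\sum_{|k|\le2m\lambda_j}|\xi_k|^2
\le C\prod_{i\in\mathcal S\setminus\{j\}}\lambda_i^d\cdot\Lambda^{2(m-r-1)}\lambda_j\|G\|_\infty^2 .
\]
The last step is Lemma \ref{lem:bdry}(c) and duality. It follows that
\[
\E Z_{\mathcal S}^2\le C\ell_{\lambda_1}^{2m}B^2\,\lambda_j^{1-d}\prod_{i\in\mathcal S}\frac{\lambda_i^D}n\le C\ell_{\lambda_1}^{2m}B^2\,\Gamma .
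\]
The last inequality uses $\lambda_i^D\ge n$ for all $i$. If $j<m$, it also uses $\Lambda^{D-d+1}\lambda_j^{d-1}\ge\lambda_j^D\ge n$.

In both cases the tuple contributes a root mean squared error of at most
\begin{equation}\label{block}
C\ell_{\lambda_1}^mB\min\{1,\sqrt\Gamma\}=C\ell_{\lambda_1}^m\,n^{-E_m(t)/D}.
\end{equation}
Here $\lambda_i=n^{t_i/D}$, and $E_m$ is the function in Lemma \ref{lem:lp}. The choice of $J_0$ and $J_1$ puts $t$ in the polytope of that lemma.

\emph{Step 4: summation.} There are $O(\ell^M)$ tuples, and $E_m\ge D\beta$ by Lemma \ref{lem:lp}. Their total contribution is $O(\ell^{2M}n^{-\beta})$.

In the interior case, Lemma \ref{lem:lp} gives a polynomial gain for all tuples, except when $m=2$ and $\beta=\beta_2$. In that case put $\lambda^*=n^{t^*/D}$, with $t^*>1$ as in the lemma. Then \eqref{block} is at most
\[
C\ell_{\lambda_1}^2n^{-\beta}\prod_{i=1}^2\min\{\lambda_i/\lambda^*,\ \lambda^*/\lambda_i\}^c .
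\]
The product is summable over powers of two. The logarithm is present only if $\lambda_1=J_0$, and there the product is bounded by a negative power of $n$. So the sum is $O(n^{-\beta})$.

Combining this with \eqref{trunc}, \eqref{rem} and Step 2 bounds the conditional root mean squared error by the rates in the theorem. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thm:lower}}]
We use the method of two priors. Suppose that two mixtures of the laws of the data are at total variation distance at most $1/4$. Suppose also that, with probability tending to one under each prior, the functional takes values in two sets at distance $2\rho$. Then every estimator errs by at least $\rho$ with worst-case probability at least $3/8-o(1)$. We construct such priors for each term of $\rho_n$.

\emph{Step 0: common setup.} Write $x=(x_1,y)$ with $y\in\TT^{d-1}$. Fix a smooth odd periodic function $g$ with $g(t)=t$ on $[-1/8,1/8]$, $0<g\le1/4$ on $(0,1/2)$, and $g'(1/2)\ne0$. Put $h_*(x)=g(x_1)$. If $L$ is large, every $h$ in a small $C^p$-neighborhood of $h_*$ belongs to $\mathcal H(p,L)$ and satisfies $\|h\|_\infty\le1/2$. All alternatives below lie in this neighborhood once the constant $c$ is small.

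Following the reduction in \citet{CR}, we let $Y$ be independent of $X$ given $W$, with $\E[Y|W]=Th$. Then \eqref{model} holds. In Steps 1 and 2 we take $Y\in\{-1,1\}$. The likelihood ratios $L_u$ of $h_*+u$ against $h_*$, for the whole sample, then satisfy
\begin{equation}\label{chisq}
\E_{h_*}[L_uL_{u'}]=\Big(1+\E\frac{Tu\,Tu'}{1-(Th_*)^2}\Big)^n\le\exp\Big(n\,\E\frac{Tu\,Tu'}{1-(Th_*)^2}\Big).
\end{equation}

Let $\psi_1$ be smooth and supported in $(-1,1)$, let $b\to0$, and put $\delta=cb^p=o(b)$. For $|A|\le\delta$ define the slice functional
\[
F_r(A)=\int_{\TT}\phi_r\big(g(t)+A\psi_1(t/b)\big)\,dt .
\]
The argument of $\phi_r$ is increasing on $[-1/8,1/8]$ and has a single zero $t_A=O(\delta)$ there. Consequently,
\begin{equation}\label{slice}
F_0(A)=\tfrac12-t_A,\qquad F_1'(A)=\int_{t_A}^\infty\psi_1(t/b)\,dt .
\end{equation}
Finally, fix an integer $q>a$. If $u=b^q\partial_j^qv$, then interpolation between $\|\cdot\|_2$ and $\|\cdot\|_{(-q)}$ gives
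\begin{equation}\label{neg}
\|Tu\|_{L^2(W)}\le L\|u\|_{(-a)}\le Cb^a\max\{\|u\|_2,\|v\|_2\}.
\end{equation}

\emph{Step 1: the rates $n^{-1/2}$ and $n^{-\beta_1}$.} The constant perturbation $u=cn^{-1/2}$ changes $f_r$ by a quantity of order $n^{-1/2}$. By \eqref{chisq}, the two laws are close.

Next take $\psi_1=\varphi^{(q)}$, where $\varphi$ is smooth, supported in $(-1,1)$, and equal to $e^t$ near zero. Thus $\psi_1(0)=1$ and $\int_0^\infty\psi_1=-1$. Let $u=\delta\psi_1(x_1/b)$ with $b=n^{-1/(2p+2a+1)}$. By \eqref{neg}, $n\|Tu\|_{L^2(W)}^2\le Cc^2$, so the two laws are again close. By \eqref{slice}, the share changes by $\delta(1+o(1))$ and the welfare by $-\delta b+O(\delta^2)$. The change is of order $b^{p+r}=n^{-\beta_1}$.

\emph{Step 2: the rate $n^{-\beta_2}$.} Let $1/b$ be an integer, and divide $\TT^{d-1}$ into $K=b^{1-d}$ cubes with centers $y_i$. Let $\psi_2$ be the $q$th derivative, in one coordinate, of a smooth function supported inside the centered unit cube. Normalize it so that $\|\psi_2\|_\infty=1$, and note that $\int\psi_2=0$. For $\theta\in[-1,1]^K$ put
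\begin{equation}\label{bumps}
u_\theta=\sum_{i=1}^K\theta_iv_i,\qquad v_i(x)=\delta\,\psi_1(x_1/b)\,\psi_2\big((y-y_i)/b\big).
\end{equation}
The $v_i$ have disjoint supports, and $\|u_\theta\|_{C^p}\le Cc$. By \eqref{neg},
\begin{equation}\label{gram}
\|Tu_\theta\|_{L^2(W)}^2\le Cc^2b^D\|\theta\|^2\qquad\text{for all }\theta\in\R^K .
\end{equation}
Moreover,
\begin{equation}\label{cells}
f_r(h_*+u_\theta)=b^{d-1}\sum_{i=1}^K\int_{[-1/2,1/2]^{d-1}}F_r\big(\delta\theta_i\psi_2(z)\big)\,dz .
\end{equation}

Choose $\psi_1(t)=1+t$ near zero. Then $t_A=-A/(1+A/b)$, and \eqref{slice} gives
\[
F_0''(A)=-2b^{-1}(1+A/b)^{-3},\qquad F_1''(A)=(1+A/b)^{-3}.
\]
The linear term in \eqref{cells} vanishes because $\int\psi_2=0$. Hence, for every $\theta\in\{-1,1\}^K$, the difference $|f_r(h_*+u_\theta)-f_r(h_*)|$ is of order $\delta^2b^{r-1}$.

Let $\theta,\theta'$ be independent and uniform on $\{-1,1\}^K$. By \eqref{gram}, the exponent in \eqref{chisq} is $\ip{\theta}{G\theta'}$ for a matrix $G$ with $\|G\|\le Cc^2nb^D$. Using $\cosh z\le e^{z^2/2}$,
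\[
\E e^{\ip\theta{G\theta'}}\le\E e^{\|G\theta'\|^2/2}\le\exp\big(Cc^4n^2b^{2D-d+1}\big).
\]
Take $b$ of order $n^{-2/(2D-d+1)}$. For small $c$, the chi-square divergence of the mixture from the law under $h_*$ is small. The separation is of order $b^{2p+r-1}$, that is, $n^{-\beta_2}$.

\emph{Step 3: the rate $n^{-\beta_3}$.} By Step 1 we may assume that $\beta_3<\beta_1$. This is the inequality $(p-1)(2p+2a+1)<d-1$, and it implies
\begin{equation}\label{range}
p(p-1)<(d-1)/2 .
\end{equation}
Use \eqref{bumps} with $1/b=\lceil n^{1/D}\rceil$ and with $\psi_1=1$ near zero. Let $k$ be the smallest even integer above $\log n$, and put $\epsilon=\delta/k^2$.

We first add a fine oscillation to the profile $g$. The Chebyshev polynomial $\mathsf T_k$ is bounded by an absolute constant on $[-1-k^{-2},1+k^{-2}]$. Let $\omega$ be its product with an even cutoff at scale $k^{-2}$ that equals one on $[-1,1]$ and vanishes outside the larger interval. Markov's inequality for polynomials gives $\|\omega^{(j)}\|_\infty\le C_jk^{2j}$. Define
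\[
V(z)=c\,\epsilon^{p+r}\omega(z/\delta),\qquad\text{so that}\qquad\|V^{(j)}\|_\infty\le C_jc\,\epsilon^{p+r-j}.
\]
The map $z\mapsto z+V^{(r)}(z)$ is an increasing diffeomorphism that equals the identity outside $[-2\delta,2\delta]$. Let $\widetilde g$ be its inverse. After both variables are rescaled by $\epsilon$, the map is the identity plus $c\,\epsilon^{p-1}$ times a function with bounded derivatives of every fixed order. The same is then true of its inverse. Hence $\|(\widetilde g-\mathrm{id})^{(j)}\|_\infty\le C_jc\,\epsilon^{p-j}$, and $\|\widetilde g-\mathrm{id}\|_{C^p}\le Cc$ by interpolation. From now on, replace $g$ by $\widetilde g$ on $[-1/8,1/8]$, and redefine $h_*$ and $F_r$ accordingly. Formulas \eqref{slice} and \eqref{cells} remain valid.

The zero $t_A$ lies where $\psi_1(t/b)=1$. Thus $t_A=-A+V^{(r)}(-A)$. Since $V$ is even, \eqref{slice} gives, for $|A|\le\delta$,
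\begin{equation}\label{cheb}
F_r(A)=a_0+a_1A+\frac r2A^2+(2r-1)\,c\,\epsilon^{p+r}\,\mathsf T_k(A/\delta),
\end{equation}
with constants $a_0,a_1$ that do not depend on $A$.

Under the prior $\pi_\pm$, let the $\theta_i$ be independent copies of $\cos\vartheta$, where $\vartheta$ has density $(1\pm\cos k\vartheta)/\pi$ on $[0,\pi]$. The two laws of $\theta_i$ are symmetric, their moments of order less than $k$ agree, and $\E_\pm\mathsf T_k(\theta_i)=\pm1/2$. The polynomial $\mathsf T_k(z\theta_i)-z^k\mathsf T_k(\theta_i)$ has degree less than $k$ in $\theta_i$. Therefore
\[
\E_+\mathsf T_k(z\theta_i)-\E_-\mathsf T_k(z\theta_i)=z^k .
\]
By \eqref{cells} and \eqref{cheb}, the two prior means of the functional differ in absolute value by
\begin{equation}\label{gap}
c\,\epsilon^{p+r}\int\psi_2^k\ \ge\ c'\delta^{p+r}k^{-2(p+r)-d+1}.
\end{equation}
Here we used that $|\psi_2|\ge1-1/k$ on a ball of radius of order $1/k$. The term $a_1A$ drops out of \eqref{cells}, so each prior standard deviation is at most $Cb^{(d-1)/2}(r\delta^2+\epsilon^{p+r})$. By \eqref{range}, this is smaller than \eqref{gap} by a power of $n$.

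It remains to compare the mixtures. Take $Y=Th(W)+\zeta$, with $\zeta$ standard normal and independent of $(X,W)$. Given the design, and after subtracting $Th_*$, the vector of outcomes is $N(H\theta,I_n)$, where $H_{li}=Tv_i(W_l)$. By Jensen's inequality and the disjointness of supports, each row of $H$ has squared norm at most $C\delta^2$. By \eqref{gram}, $\|\E H'H\|\le Cc^2\le1/2$. Lemma \ref{lem:tropp} then gives $\|H'H-\E H'H\|\le C\delta\sqrt\ell\to0$ with probability tending to one. On this event $\|H\|\le1$. The outcomes can then be generated from $Z\sim N(\theta,I_K)$ as $HZ+(I_n-HH')^{1/2}\zeta'$, with $\zeta'$ an independent standard normal vector.

The coordinates of $Z$ are independent under both priors. Let $p_\pm$ be their densities, and let $p_0$ be the standard normal density. Jensen's inequality gives $p_-\ge e^{-1/2}p_0$. The Hermite expansion gives
\[
\int\frac{(p_+-p_-)^2}{p_-}\le e^{1/2}\sum_{j\ge k}\frac{(\E_+\theta_1^j-\E_-\theta_1^j)^2}{j!}\le\frac C{k!}.
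\]
Since $K/k!\to0$, the total variation distance between the mixtures tends to zero. Finally, \eqref{gap} is of order $n^{-\beta_3}\ell^{-2(p+r)-d+1}$.
\end{proof}

\begin{proof}[\textsc{Proof of Corollary \ref{cor}}]
For $r=1$, the inequalities $\beta_1>1/2$, $\beta_2>1/2$ and $\beta_3>1/2$ are equivalent to $a<1/2$, $p>a+(d+1)/4$ and $p^2>a+d/2$, respectively. For either $r$, with $\Delta$ as in Subsection \ref{sub:rate}, $\beta_1<\beta_2$ is equivalent to $\Delta>(p+r)/2$, and $\beta_1<\beta_3$ is equivalent to $\Delta>1$. All these equivalences also hold with the inequalities reversed. For $r=0$ we always have $\beta_1<1/2$. Now apply Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\section{Proofs of Results in Section \ref{sec:adapt}}\label{app:adapt}

\begin{proof}[\textsc{Proof of Theorem \ref{thm:adapt}}]
By Assumptions \ref{A:link} and \ref{A:inst}, the smallest singular value of $S$ on $\Psi_{J_*}$ is of order $J_*^{-a}$. The argument for \eqref{Sbound} shows that, with probability $1-O(1/n)$, $\widehat s$ differs from it by at most $C(J_*^d\ell/n)^{1/2}=o(J_*^{-\overline a})$. Hence $|\widehat a-a|\le C/\ell$. Condition on such a value of $\widehat a$.

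On functions of degree at most $2n$, the norms $\|\cdot\|_{(\pm a)}$ and $\|\cdot\|_{(\pm\widehat a)}$ are uniformly equivalent. Outside this space, the proof of Theorem \ref{thm:upper} uses Assumption \ref{A:link}(ii) only to bound $\|T(h_0-P_Jh_0)\|_{L^2(W)}$ by $CJ^{-p-a}$, and $J^{-a}\le CJ^{-\widehat a}$. Also, if $p_j\le p$, then \eqref{approx} holds with exponent $p_j$. The proof therefore applies to $\widehat f_j$ with $(p_j,\widehat a)$ in place of $(p,a)$. Its constants for the bound with logarithms are uniform over the compact range of parameters.

Thus, outside an event of probability $O(1/n)$, the conditional root mean squared error of $\widehat f_j$ is at most $Cn^{-\beta(p_j,\widehat a)}\ell^{4M+2}$. Markov's inequality gives $\PP(f_r(h_0)\notin\mathcal C_j)\le C\ell^{-2}$. Let $j_0$ be the largest index with $p_{j_0}\le p$. There are $O(\ell)$ indices, so with probability tending to one, $f_r(h_0)\in\mathcal C_j$ for all $j\le j_0$. Then $\widehat\jmath\ge j_0$, and both $\widehat f_{\rm ad}$ and $f_r(h_0)$ lie in $\mathcal C_{j_0}$. Since $\beta$ is Lipschitz in $(p,a)$, this interval has length at most $Cn^{-\beta(p,a)}\ell^{4M+3}$.
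\end{proof}

\section{Supplementary Lemmas}\label{app:lemmas}

\begin{lemma}[{\citealp[Theorem 1.6]{Tropp}}]\label{lem:tropp}
Let $Z_i$ be independent centered $d_1\times d_2$ random matrices with $\|Z_i\|\le B$. Suppose that $\|\sum_i\E Z_iZ_i'\|\le v$ and $\|\sum_i\E Z_i'Z_i\|\le v$. Then for $t>0$,
\[
\PP\Big(\Big\|\sum_iZ_i\Big\|\ge t\Big)\le(d_1+d_2)\exp\Big(-\frac{t^2}{2v+2Bt/3}\Big).
\]
\end{lemma}

The next lemma is the only place where the upper bound uses the NPIV structure.

\begin{lemma}\label{lem:first}
Let Assumptions \ref{A:h}--\ref{A:N} hold. On an event of probability $1-O(1/n)$, determined by $\widehat S_0$ and the pilot copies, the following statements hold.
\begin{enumerate}
\item[(a)] Every copy with $n'$ outcomes satisfies, for all $g$ of degree at most $J$,
\[
\E\big[\ip g{\widetilde h-h_0}^2\,\big|\,\widehat S_0\big]\le C\|g\|_{(a)}^2/n' .
\]
\item[(b)] $\|\widehat h-P_{J_0}h_0\|_\infty\le C\ell J_0^{-p}$.
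\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the vector of the real trigonometric orthonormal basis of $\Psi_J$. By Assumptions \ref{A:link}(i) and \ref{A:inst}(i), the matrix $Z=b^J(W)\psi(X)'$ has $\|Z\|$, $\|\E ZZ'\|$ and $\|\E Z'Z\|$ all bounded by $CJ^d$. By Lemma \ref{lem:tropp}, with probability $1-O(1/n)$,
\begin{equation}\label{Sbound}
\|(\widehat S_0-S)u\|\le C\sqrt{J^d\ell/N}\,\|u\|_2\le C\varepsilon\|u\|_{(-a)}\qquad\text{for all }u\in\Psi_J,
\end{equation}
where $\varepsilon^2=J^{2a+d}\ell/N\le Cn^{-\eta}$. Condition on such an $\widehat S_0$. Since $\|Su\|\ge c\|u\|_{(-a)}$ on $\Psi_J$, the map $\widehat S_0$ is injective. Hence $\widehat A\widehat S_0$ is the identity, and $\|\widehat Av\|_{(-a)}\le C\|v\|$.

(a) Put $h_J=P_Jh_0$, $e_j=\widetilde h_j-h_J$ and $m_j=\sup_{\|g\|_{(a)}\le1}\E\ip g{e_j}^2$. Note that $m_0\le C$. From \eqref{iter},
\[
e_j=\widehat A\Big[(\widehat y-Sh_0)+S(h_0-h_J)+(S-\widehat S_j)\widetilde h_{j-1}+(\widehat S_0-S)e_{j-1}\Big].
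\]
If $\|g\|_{(a)}\le1$, then $\ip g{\widehat Av}=q'v$ for a vector $q$ with $\|q\|\le C$. We apply $q'$ to each of the four terms.

The first term has mean zero and variance at most $\E[(q'b^J(W))^2Y^2]/n'\le C/n'$. The second is at most $C\|T(h_0-h_J)\|_{L^2(W)}\le CJ^{-p-a}\le Cn^{-1/2}$, because $h_0-h_J$ has no frequencies below $J$.

For the third term, $\widehat S_j$ is independent of $\widetilde h_{j-1}$. It is based on $N'$ pairs, with $N'\ge cn'$ and $N'\ge cN/\ell$. Evaluation at a point is represented on $\Psi_J$ by a function whose squared $\|\cdot\|_{(a)}$-norm is at most $CJ^{2a+d}$. The second moment of the term is therefore at most
\[
\frac C{N'}\sup_x\E\,\widetilde h_{j-1}(x)^2\le\frac C{N'}\big(1+J^{2a+d}m_{j-1}\big)\le\frac C{n'}+C\varepsilon^2m_{j-1}.
\]

By \eqref{Sbound}, the fourth term equals $\ip{g'}{e_{j-1}}$ for a fixed $g'$ with $\|g'\|_{(a)}\le C\varepsilon$. Its second moment is at most $C\varepsilon^2m_{j-1}$.

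Altogether $m_j\le C/n'+Cn^{-\eta}m_{j-1}$, and so $m_I\le C/n'$. Finally, $\ip g{h_J}=\ip g{h_0}$ when $g$ has degree at most $J$.

(b) By (a), each pilot copy satisfies, at every $x$,
\[
\E\big[P_{J_0}(\widetilde h-h_0)(x)\big]^2\le C\ell J_0^{2a+d}/n\le C\ell J_0^{-2p}.
\]
By the inequalities of Chebyshev and Hoeffding, the median at $x$ is within $C\sqrt\ell J_0^{-p}$ of $P_{J_0}h_0(x)$, except with probability $e^{-R/8}\le n^{-2}$. There are $O(n)$ grid points. If the bound holds at all of them, then $\widehat h-P_{J_0}h_0$ is at most twice as large on the grid, and at most four times as large everywhere.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $h_0\in\mathcal H(p,L)$. Let $g\in C^1$ satisfy $\|g-h_0\|_\infty+\|\nabla g-\nabla h_0\|_\infty\le c_0=1/(8L)$, and let $\lambda\ge1$.
\begin{enumerate}
\item[(a)] On $\{g=0\}$ we have $|\nabla g|\ge1/(2L)$. If $v$ has degree at most $\lambda$, then $\int_{\{g=0\}}v^2\,d\sigma\le C\lambda\|v\|_2^2$. In particular, $\sigma\{g=0\}\le C$.
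\item[(b)] $|f_r(h_0)-f_r(P_\lambda h_0)|\le C\lambda^{-p-r}$ for all large $\lambda$.
\item[(c)] Let $m\ge r+1$ and $\lambda\le\Lambda$. If $g$ and $G$ have degree $O(\Lambda)$ and $v$ has degree $O(\lambda)$, then
\[
|\ip{\phi_r^{(m)}(g)}{Gv}|\le C\Lambda^{m-r-1}\lambda^{1/2}\|G\|_\infty\|v\|_2 .
\]
\item[(d)] If the frequencies of $v$ satisfy $\lambda/2\le|k|\le2\lambda$, then
\[
\Big|\int_{\{g>0\}}v\Big|\le C\min\{\lambda^{-1}\|v\|_\infty,\ \lambda^{-1/2}\|v\|_2\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\{g=0\}$ we have $|h_0|\le c_0$, and so $|\nabla g|\ge1/L-2c_0\ge1/(2L)$. By \eqref{approx}, there is a constant $\lambda_*$ such that the vector field $Z=\nabla P_{\lambda_*}h_0$ satisfies $\|Z-\nabla h_0\|_\infty\le c_0$ and $\|Z\|_{C^1}\le C$. On $\{g=0\}$ it follows that $Z\cdot\nabla g/|\nabla g|\ge1/(4L)$. The divergence theorem and Bernstein's inequality give
\[
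\int_{\{g=0\}}v^2\,d\sigma\le4L\Big|\int_{\{g>0\}}\dv(v^2Z)\Big|\le C\big(\|v\|_2^2+\|v\|_2\|\nabla v\|_2\big)\le C\lambda\|v\|_2^2 .
\]

(d) Let $F$ be the gradient of the inverse Laplacian of $v$. Then $v=\dv F$, and $F$ has the same frequencies as $v$. On this annulus the map $v\mapsto F$ is a smooth Fourier multiplier of size $1/\lambda$, so $\|F\|_q\le C\lambda^{-1}\|v\|_q$ for $q\in\{2,\infty\}$. By the divergence theorem, the integral is at most $\int_{\{g=0\}}|F|\,d\sigma$ in absolute value. Now use (a) and the Cauchy--Schwarz inequality.

(b) Apply (a) to $h_0-t$ for small $t$. The coarea formula then shows that $\{|h_0|\le t\}$ has volume at most $Ct$. Put $g=P_\lambda h_0$. The indicators of $\{h_0>0\}$ and $\{g>0\}$ differ only where $|h_0|\le\|h_0-g\|_\infty\le C\lambda^{-p}$. This proves the claim for $r=0$. It also gives
\[
f_1(h_0)-f_1(g)=\int_{\{g>0\}}(h_0-g)+O(\lambda^{-2p}).
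\]
Write $h_0-g=\sum_{j\ge1}(P_{2^j\lambda}-P_{2^{j-1}\lambda})h_0$. By (d) and \eqref{approx}, the integral is $O(\lambda^{-p-1})$. Since $p>1$, the claim follows for $r=1$.

(c) Put $k=m-r-1$. Bernstein's inequality gives $\|\partial^\gamma\nabla g\|_\infty\le C\Lambda^{|\gamma|}$ and $\|\partial^\gamma G\|_\infty\le C\Lambda^{|\gamma|}\|G\|_\infty$. By \eqref{structure} and the product rule, on $\{g=0\}$,
\[
|\mathcal L_g^k(Gv)|\le C\|G\|_\infty\sum_{|\alpha|\le k}\Lambda^{k-|\alpha|}|\partial^\alpha v| .
\]
By (a), $\int_{\{g=0\}}|\partial^\alpha v|\,d\sigma\le C\lambda^{|\alpha|+1/2}\|v\|_2$. Insert these bounds in \eqref{dist}.
\end{proof}

The last lemma explains why only three nonparametric exponents appear.

\begin{lemma}\label{lem:lp}
Put $x=(d-1)/D\in(0,1)$ and $\overline t=\min\{p,1/(1-x)\}$. For $m\ge2$, define on the polytope $1\le t_1\le\dots\le t_m\le\overline t$ the function
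\[
E_m(t)=p\sum_{i=1}^mt_i-(m-r-1)t_m+\frac D2\Big(xt_m-\sum_{i=1}^m(t_i-1)\Big)_+ .
\]
Then $E_m\ge D\beta$. In the interior case $\min E_m>D\beta$, unless $m=2$ and $\beta=\beta_2$. In that exceptional case, with $t^*=2/(2-x)$,
\[
E_2(t)\ge D\beta+c\,\big(|t_1-t^*|+|t_2-t^*|\big).
\]
\end{lemma}

\begin{proof}
Write $s=t_m$ and $y=\sum_{i<m}(t_i-1)$, so that $0\le y\le(m-1)(s-1)$. Put $z(s)=1-(1-x)s$, which is nonnegative for $s\le\overline t$. Then
\[
E_m(t)=(p+r)s+(m-1)(p-s)+py+\frac D2\big(z(s)-y\big)_+ .
\]
Define the affine function $\Phi(s)=(p+r)s+(m-1)(p-s)+pz(s)$. Since $D/2>p$,
\begin{equation}\label{lpbound}
E_m(t)\ge\Phi(s)+\Big(\frac D2-p\Big)\big(z(s)-y\big)_+\ge\Phi(s)+\Big(\frac D2-p\Big)\big(m-(m-x)s\big)_+ .
\end{equation}
The right side has a single kink, at $s_m=m/(m-x)$. To the left of the kink its slope is
\[
r+1-m-ma-\frac{(m-1)d+1}2<0 .
\]
To the right of the kink it equals $\Phi$. Therefore $E_m\ge\min\{\Phi(s_m),\Phi(\overline t)\}$.

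At the endpoint, $\Phi(\overline t)\ge(p+r)\overline t=D\min(\beta_1,\beta_3)$. Equality requires $p=1/(1-x)$, that is, $\beta_1=\beta_3$. Hence $\Phi(\overline t)\ge D\beta$, and the inequality is strict in the interior case.

At the kink, put $\nu=p-1>0$. Then
\[
\Phi(s_m)=Q_m:=(m\nu+r+1)\frac m{m-x},\qquad Q_2=D\beta_2 .
\]
We claim that $Q_m>D\min(\beta_2,\beta_3)$ for $m\ge3$. A direct calculation gives
\[
Q_m-Q_2=\frac{(m-2)\big[2m\nu-x\big((m+2)\nu+r+1\big)\big]}{(m-x)(2-x)} .
\]
Suppose that $Q_m\le Q_2$, so that $x\ge2m\nu/((m+2)\nu+r+1)$. Since $x<1$, this gives $\nu\le(m-2)\nu<r+1$. It also gives $x/(m-x)\ge2\nu/(m\nu+r+1)$. Consequently,
\[
Q_m\ge(m+2)\nu+r+1\ge(2r+3)\nu+r+1>\nu^2+(r+2)\nu+r+1=p(p+r)=D\beta_3 .
\]
This proves the claim, and with it every assertion except the last.

Finally, let $m=2$ and $\beta=\beta_2$ in the interior case. Since $\Phi(\overline t)>D\beta$, the right side of \eqref{lpbound} exceeds $D\beta$ for every $s\in[1,\overline t]$ other than $s_2=t^*$. At $s=t^*$, equality in \eqref{lpbound} requires $y=z(t^*)=t^*-1$. So $E_2>D\beta$, except possibly at $t_1=t_2=t^*$. A continuous piecewise affine function on a polytope that vanishes at no more than one point, and is positive elsewhere, grows at least linearly away from that point.
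\end{proof}

\begin{thebibliography}{99}

\bibitem[Bickel and Ritov(1988)]{BR}
P.~J. Bickel and Y.~Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. \emph{Sankhy\=a A}, 50:381--393, 1988.

\bibitem[Birg\'e and Massart(1995)]{BM}
L.~Birg\'e and P.~Massart. Estimation of integral functionals of a density. \emph{The Annals of Statistics}, 23:11--29, 1995.

\bibitem[Blundell et~al.(2007)]{BCK}
R.~Blundell, X.~Chen, and D.~Kristensen. Semi-nonparametric IV estimation of shape-invariant Engel curves. \emph{Econometrica}, 75:1613--1669, 2007.

\bibitem[Breunig and Chen(2022)]{BC}
C.~Breunig and X.~Chen. Simple adaptive estimation of quadratic functionals in nonparametric IV models. arXiv:2101.12282, revised 2022.

\bibitem[Cai and Low(2011)]{CL}
T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{The Annals of Statistics}, 39:1012--1041, 2011.

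\bibitem[Chen et~al.(2025)]{CCG}
X.~Chen, Z.~Chen, and W.~Y. Gao. Inference on welfare and value functionals under optimal treatment assignment. Preprint, 2025.

\bibitem[Chen and Christensen(2018)]{CC}
X.~Chen and T.~M. Christensen. Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression. \emph{Quantitative Economics}, 9:39--84, 2018.

\bibitem[Chen and Gao(2026)]{CG}
X.~Chen and W.~Y. Gao. Thin sets are not equally thin: minimax learning of submanifold integrals. arXiv:2507.12673, revised 2026.

\bibitem[Chen and Rei\ss(2011)]{CR}
X.~Chen and M.~Rei\ss. On rate optimality for ill-posed inverse problems in econometrics. \emph{Econometric Theory}, 27:497--521, 2011.

\bibitem[Ingster and Suslina(2003)]{IS}
Y.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, 2003.

\bibitem[Kerkyacharian and Picard(1996)]{KP}
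G.~Kerkyacharian and D.~Picard. Estimating nonquadratic functionals of a density using Haar wavelets. \emph{The Annals of Statistics}, 24:485--507, 1996.

\bibitem[Kitagawa and Tetenov(2018)]{KT}
T.~Kitagawa and A.~Tetenov. Who should be treated? Empirical welfare maximization methods for treatment choice. \emph{Econometrica}, 86:591--616, 2018.

\bibitem[Lepski(1990)]{Lepski}
O.~V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and its Applications}, 35:454--466, 1990.

\bibitem[Lepski et~al.(1999)]{LNS}
O.~Lepski, A.~Nemirovski, and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probability Theory and Related Fields}, 113:221--253, 1999.

\bibitem[Luedtke and van~der Laan(2016)]{LV}
A.~R. Luedtke and M.~J. van~der Laan. Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy.\emph{The Annals of Statistics}, 44:713--742, 2016.

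\bibitem[Manski(2004)]{Manski}
C.~F. Manski. Statistical treatment rules for heterogeneous populations. \emph{Econometrica}, 72:1221--1246, 2004.

\bibitem[Mukherjee et~al.(2017)]{MNR}
R.~Mukherjee, W.~K. Newey, and J.~M. Robins. Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577, 2017.

\bibitem[Nemirovski(2000)]{Nem}
A.~Nemirovski. Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Mathematics 1738. Springer, 2000.

\bibitem[Newey and Powell(2003)]{NP}
W.~K. Newey and J.~L. Powell. Instrumental variable estimation of nonparametric models. \emph{Econometrica}, 71:1565--1578, 2003.

\bibitem[Qiao(2021)]{Qiao}
W.~Qiao. Nonparametric estimation of surface integrals on level sets. \emph{Bernoulli}, 27:155--191, 2021.

\bibitem[Robins et~al.(2008)]{RLTV}
J.~Robins, L.~Li, E.~Tchetgen, and A.~van~der Vaart. Higher order influence functions and minimax estimation of nonlinear functionals. In \emph{Probability and Statistics: Essays in Honor of David A. Freedman}, pages 335--421. IMS, 2008.

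\bibitem[Tropp(2012)]{Tropp}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12:389--434, 2012.

\end{thebibliography}
\end{document}
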